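\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\ca}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\D}{\overline\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Jumping SDEs with distributional drifts]
{A superposition principle for jumping SDE\MakeLowercase{s} with distributional drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known superposition principles for non-local Fokker-Planck equations require the drift to be a
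function. We prove one in which the drift is a distribution, locally of type $L^1+H^{-1}$ for the
energy defined by the noise and by the solution itself. No continuity, ellipticity or uniqueness is
assumed. The process that we build need not be a semimartingale, and it satisfies an inequality of
Kipnis-Varadhan type. As a consequence, the finite variation condition of Fournier and Xu is only
needed for the net flux of the jumps. The result also covers measurable kernels in principal value,
operators in divergence form and divergence-free drifts in $L^2_tH^{-1}_x$. The statement is false
for arbitrary distributional drifts, and our condition is necessary and sufficient for shear flows
and for symmetric forms.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$. This paper is about the SDE in $\R^d$
\begin{align}
X_t=X_0+A_t+\int_0^t\sigma(s,X_s)\,dB_s
&+\int_0^t\!\!\int_E (h\un_{\{|h|\le1\}})(s,z,X_{s-})\,\tilde N(ds,dz)\notag\\
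&+\int_0^t\!\!\int_E (h\un_{\{|h|>1\}})(s,z,X_{s-})\,N(ds,dz),\label{SDE}
\end{align}
where, formally, $A_t=\int_0^tb(s,X_s)ds$. Here $B$ is a Brownian motion, $N$ is a Poisson measure
with intensity $ds\,\mu(dz)$ and $\tilde N$ is the compensated measure. The measure $\mu$ is
$\sigma$-finite on a standard Borel space $E$, and $\sigma$ and $h$ are Borel functions. We put
$a=\sigma\sigma^*$ and
\begin{gather*}
\ca A\varphi(t,x)=\frac12\sum_{i,j}a_{ij}(t,x)\partial_{ij}\varphi(x),\\
\ca B\varphi(t,x)=\int_E\big[\varphi(x+h)-\varphi(x)-\un_{\{|h|\le1\}}h\cdot\nabla\varphi(x)\big]\mu(dz),
\end{gather*}
where $h$ is short for $h(t,z,x)$. The Fokker-Planck equation of \eqref{SDE} reads
\begin{equation}\label{PDE}
\partial_tf_t+\dv\beta_t=(\ca A+\ca B)^*f_t,\qquad\text{where, formally, }\ \beta_t=b(t,\cdot)f_t .
\end{equation}
A superposition principle asserts that every solution to \eqref{PDE} is the family of time marginals
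of a solution to \eqref{SDE}. We want one in which $b$ is not a function. Since \eqref{PDE} only
involves the product $\beta$, we take $\beta$ as the datum.

\subsection{Main result}

Let $(f_t)_{t\in[0,T]}$ be a measurable family of probability measures on $\R^d$ and let
$m(dt,dx)=f_t(dx)dt$. On the noise, we only ask what makes $\ca A\varphi$ and $\ca B\varphi$
absolutely convergent in $L^1(m)$ for $\varphi\in C_c^\infty(\R^d)$.

\begin{assu}\label{loc}
For all $R>0$,
\[
\int_{|x|\le R+1}\Big[|a|+\int_E(1\wedge|h|^2)\mu(dz)\Big]dm
+\int_{|x|>R+1}\mu(\{z:|x+h|\le R\})\,dm<\infty.
\]
\end{assu}

Let $\ca D=C_c^\infty(\R^d)+\R$. Let $\ca S$ be the space of finite sums
$u(t,x)=\sum_j\theta_j(t)u_j(x)$, with $\theta_j$ bounded and Borel and $u_j\in\ca D$. For
$u\in\ca S$ we set
\begin{gather*}
\ca E(u)=\int\Big[|\sigma^*\nabla u|^2+\int_E\big(u(t,x+h)-u(t,x)\big)^2\mu(dz)\Big]dm,\\
\|u\|=\max\big(\|u\|_\infty,\ca E(u)^{1/2}\big).
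\end{gather*}
A \emph{functional} is a linear map $\ell:\ca D\to L^1(0,T)$, written $u\mapsto\la\ell_t,u\ra$. It
acts on $\ca S$ by $\la\ell,u\ra=\sum_j\int_0^T\theta_j(t)\la\ell_t,u_j\ra dt$, and we put
\[
\|\ell\|_*=\sup\{\la\ell,u\ra:\ u\in\ca S,\ \|u\|\le1\}.
\]
For $\psi\in\ca D$, the product $\psi\ell$ is $u\mapsto\la\ell_t,\psi u\ra$. A function
$g\in L^1(m)$ is identified with the functional $u\mapsto\int g(t,x)u(x)f_t(dx)$, so that
$\|g\|_*\le\|g\|_{L^1(m)}$. We call $\ca W$ the closure of $L^1(m)$ for $\|\cdot\|_*$ among
functionals.

\begin{defi}\label{def}
A drift is a $d$-tuple $\beta$ of linear maps $\beta^i:C_c^\infty(\R^d)\to L^1(0,T)$. It is
admissible if $\chi\beta^i\in\ca W$ for all $i$ and all $\chi\in C_c^\infty(\R^d)$. With
$\ca L\varphi=\sum_i\partial_i\varphi\,\beta^i+\ca A\varphi+\ca B\varphi$, we say that $f$ is a weak
solution to \eqref{PDE} if
\begin{equation}\label{weak}
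\int\varphi\,df_t=\int\varphi\,df_0+\int_0^t\la\ca L_s\varphi,1\ra\,ds
\qquad\text{for all }\varphi\in\ca D,\ t\in[0,T].
\end{equation}
\end{defi}

Every $b\in L^1_{loc}(m)$ gives an admissible drift. The next remark, proved in the appendix, shows
that admissibility is a form of absolute continuity with respect to $m$.

\begin{rem}\label{crit}
A functional $\ell$ is in $\ca W$ if and only if $\la\ell,u_k\ra\to0$ for every sequence
$u_k\in\ca S$ such that $\|u_k\|\le1$ and $u_k\to0$ in $m$-measure.
\end{rem}

We fix a smooth $\vartheta$ with $\un_{[0,1]}\le\vartheta\le\un_{[0,2]}$ on $\R_+$ and put
$\chi_k(x)=\vartheta(|x|/k)$. We write \emph{ucp} for convergence in probability, uniformly on
$[0,T]$.

\begin{thm}\label{main}
Grant Assumption \ref{loc}. Let $\beta$ be admissible and let $f$ be a weak solution to
\eqref{PDE}. There is a c\`adl\`ag process $X$, with values in the one-point compactification of
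$\R^d$, such that $X_t\sim f_t$ for all $t\in[0,T]$ and such that the following points hold.

(i) For all $g\in L^1(m)$, the process $I_t(g)=\int_0^tg(s,X_s)ds$ satisfies
\begin{equation}\label{KV}
\E\Big[\sup_{t\in[0,T]}|I_t(g)|\Big]\le5\|g\|_*.
\end{equation}
Hence $I(\ell)$ is defined, by continuity, for all $\ell\in\ca W$. It is a continuous adapted process.

(ii) For $\varphi\in\ca D$, $M^\varphi_t=\varphi(X_t)-\varphi(X_0)-I_t(\ca L\varphi)$ is a square
integrable martingale, and $\la M^\varphi\ra=I(\Gamma\varphi)$, where
$\Gamma\varphi=\ca L(\varphi^2)-2\varphi\ca L\varphi$.

(iii) For $\ell\in\ca W$, $I(\ell)$ has zero quadratic variation, in probability, along any
deterministic partitions whose mesh tends to $0$.

(iv) Suppose in addition that
\begin{equation}\label{NE}
\liminf_{k\to\infty}\|\ca L\chi_k\|_*=0.
\end{equation}
Then $X$ is a c\`adl\`ag process in $\R^d$ and solves \eqref{SDE} on an extension of the probability
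space. The process $A$ is continuous, has zero quadratic variation, and
\[
A_t=\lim_n\int_0^tg_n(s,X_s)\,ds\quad\text{ucp}
\]
for every sequence $g_n\in L^1_{loc}(m;\R^d)$ such that $\|\chi(g_n^i-\beta^i)\|_*\to0$ for all $i$
and all $\chi\in C_c^\infty(\R^d)$. Such sequences exist.
\end{thm}

Conversely, if a process with marginals $f$ satisfies (i) and (ii), then \eqref{weak} follows by
taking expectations. Points (i)--(iii) involve no growth condition. They remain true on any compact
metric space, for any operator satisfying a maximum principle: see Theorem \ref{gen}.

Here are three explicit consequences. The first one is about drifts that are functions.

\begin{cor}\label{cfun}
Let $\beta=b\in L^1_{loc}(m)$ and $b^*=b+\int_Eh\un_{\{1<|h|\le1+|x|/2\}}\mu(dz)$. Assume that
\begin{equation}\label{grow}
\int\Big[\frac{|a|+|x\cdot b^*|}{1+|x|^2}+\int_E\Big(1\wedge\frac{|h|^2}{1+|x|^2}\Big)\mu(dz)\Big]dm<\infty .
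\end{equation}
If $f$ is a weak solution to \eqref{PDE}, there is a solution to \eqref{SDE}, with
$A_t=\int_0^tb(s,X_s)ds$, which has marginals $f$ and satisfies \eqref{KV}.
\end{cor}

The second one is about the equation of Fournier and Xu \cite{FX}, in which the jumps are not
compensated. Let $J$ be the \emph{jump flux}, that is, the image of $m(dt,dx)\mu(dz)$ by
$(t,x,z)\mapsto(t,x,x+h)$, restricted to $\{x\ne y\}$. Let $\check J$ be the image of $J$ by
$(t,x,y)\mapsto(t,y,x)$, and let $\varrho(x,y)=|x-y|/(1+|x|+|y|)$.

\begin{cor}\label{cpv}
Let $b$ be a Borel function and assume that
\begin{equation}\label{net}
\int\Big[\frac{|a|}{1+|x|^2}+\frac{|b|}{1+|x|}\Big]dm+\int\varrho^2\,dJ+\int\varrho\,d|J-\check J|<\infty .
\end{equation}
Assume also that for all $\varphi\in C_c^\infty(\R^d)$ and $t\in[0,T]$,
\begin{align*}
\int\varphi\,df_t=\int\varphi\,df_0&+\int_{s\le t}(b\cdot\nabla\varphi+\ca A\varphi)\,dm\\
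&+\lim_{\e\to0}\int_{s\le t,\ |x-y|>\e}(\varphi(y)-\varphi(x))\,dJ .
\end{align*}
Then there is a process with marginals $f$ such that, the limit being ucp,
\begin{align*}
X_t=X_0&+\int_0^tb(s,X_s)ds+\int_0^t\sigma(s,X_s)dB_s\\
&+\lim_{\e\to0}\int_0^t\!\!\int_E(h\un_{\{|h|>\e\}})(s,z,X_{s-})N(ds,dz).
\end{align*}
\end{cor}

In \cite{FX}, it is assumed that $|\sigma|+|b|+\int_E|h|\mu(dz)\le C(1+|x|)$ and that $f_0$ has a
first moment. This gives $\int\varrho\,dJ<\infty$, and thus \eqref{net}. In \eqref{net}, only the
\emph{net} flux $J-\check J$ has to be of finite variation.

The third one is about drifts of the form $b+\dv H$, where $H(t,x)$ is a Borel matrix field and
$(\dv H)_i=\sum_j\partial_jH_{ij}$. We denote by $H^\e$ a mollification of $H$ in $x$, by a smooth
compactly supported kernel. Local spaces refer to $[0,T]\times\R^d$.

\begin{cor}\label{cdiv}
Assume \eqref{grow}, with $b\in L^1_{loc}(m)$, and that $a\ge c\,\mathrm{Id}$ for some $c>0$. Let
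$f_t$ have a density, and suppose that one of the following holds:

(a) $H\in L^\infty_{loc}$ and $\nabla f\in L^1_{loc}$;

(b) $H\in L^2_{loc}$, $f\in L^\infty_{loc}$ and $\nabla f\in L^2_{loc}$.

Suppose also that
\[
\int_0^T\!\!\int_{\R^d}\Big[\frac{|H|^2f}{1+|x|^2}+\frac{|H||\nabla f|}{1+|x|}\Big]dxdt<\infty.
\]
If $f$ solves \eqref{PDE} with $\beta=bf+\dv(Hf)-H\nabla f$, then \eqref{SDE} has a solution with
marginals $f$ and with $A_t=\lim_{\e\to0}\int_0^t(b+\dv H^\e)(s,X_s)ds$ ucp.
\end{cor}

In each of these three cases, uniqueness in law for the SDE therefore implies uniqueness for the PDE
in the stated class.

One would like to drop admissibility altogether, but this is impossible. We show in Section
\ref{sec:app} that for a shear flow on the torus, driven by an $\alpha$-stable noise with
$\alpha\in(1,2]$, the PDE always has a solution, while the SDE makes sense \emph{if and only if} the
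drift is admissible. We also show that for a symmetric form, admissibility is equivalent to
closability. We do not claim that admissibility is necessary for each individual equation, nor that
$X$ is unique or Markov in general.

\subsection{Motivation}

The superposition principle for diffusions is due to Figalli \cite{Fi} for bounded coefficients, to
Trevisan \cite{Tr} for integrable ones, and to Bogachev, R\"ockner and Shaposhnikov \cite{BRS} under
\eqref{grow} with $h=0$. Jumps of finite variation were treated in \cite{FX}. R\"ockner, Xie and
Zhang \cite{RXZ} then allowed infinite variation, under the bounds
\[
\frac{|a|+\int_{|h|\le r}|h|^2\mu(dz)}{1+|x|^2}+\frac{|b|}{1+|x|}
+\int_{|h|>r}\log\Big(1+\frac{|h|}{1+|x|}\Big)\mu(dz)\le C
\]
for some fixed $r\in(0,1)$, with a variant for even L\'evy measures. The displayed bounds imply
\eqref{grow}. Abstract versions go back to Echeverr\'ia \cite{Ec}, see also \cite[Section 4.9]{EK}
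and Kurtz \cite{Ku}. Beznea, C\^impean and R\"ockner \cite{BCR} recently obtained the strong Markov
property under additional hypotheses. In all these works the generator maps test functions to
functions. Almi, Rossi and Savar\'e \cite{ARS} allow the flux to be a singular measure, for the first
order continuity equation.

Some of the most common rough parabolic equations are not of this kind. Consider
\[
\partial_tf_t(x)=\mathrm{p.v.}\int(f_t(y)-f_t(x))\,\kappa(t,x,y)\,dy,
\]
where $\kappa\ge0$ is measurable, symmetric in $(x,y)$, and
$\sup_{t,x}\int(1\wedge|x-y|^2)\kappa\,dy<\infty$. Take $E=\R^d\times\R_+$ with Lebesgue measure and
$h(t,(z,v),x)=z\un_{\{v\le\kappa(t,x,x+z)\}}$. Then $J=f_t(x)\kappa\,dtdxdy$. By the Cauchy-Schwarz
inequality, \eqref{net} holds as soon as
\[
\int_0^T\!\!\iint\big(\sqrt{f_t(x)}-\sqrt{f_t(y)}\big)^2\kappa\,dxdydt<\infty,
\]
which is weaker than the finiteness of the entropy dissipation. Corollary \ref{cpv} thus applies with
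no regularity or lower bound on $\kappa$, which may therefore depend on $f$ itself. Yet the drift
hidden in this equation need not even be a measure. For instance, take $d=1$, $\alpha\in(1,2)$ and
\[
\kappa=(c(x)+c(y))|x-y|^{-1-\alpha},\qquad c(x)=2+\sum_{j\ge1}j^{-2}\cos(2^jx).
\]
The drift is $\mathrm{p.v.}\int_{-1}^1z|z|^{-1-\alpha}c(x+z)dz$. Its Fourier coefficients, of order
$j^{-2}2^{j(\alpha-1)}$, are unbounded.

Similarly, Corollary \ref{cdiv} with $b=h=0$ and $H=a/2$ covers
$\partial_tf=\frac12\dv(a\nabla f)$ for measurable $a$, with no uniqueness assumption.

It also gives weak existence for $dX_t=\dv H(t,X_t)dt+dB_t$, for any antisymmetric
$H\in L^2([0,T]\times\R^d)$ and any bounded initial density. Indeed, the PDE is then
$\partial_tf=\frac12\Delta f+\dv(H\nabla f)$. After mollifying $H$, the maximum principle and the
energy identity give a nonnegative solution in $L^\infty_{t,x}\cap L^2_tH^1_x$, and testing with
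$\chi_k$ shows that it has mass one. Such drifts were studied by Hao and Zhang \cite{HZ} and by
Gr\"afner and Perkowski \cite{GP}, under stronger assumptions that also give uniqueness results. For
example, \cite[Theorem 1]{GP} asks for $H\in L^q_tL^p_x$ with $p(1/2-1/q)>1$, among other conditions.

Defining $A$ by approximation is standard, see Bass and Chen \cite{BC}. Inequalities like \eqref{KV}
come from Kipnis and Varadhan \cite{KiV}. They are at the core of the energy solutions of Gubinelli
and Jara \cite{GJ} and of \cite{GP}, where they are stated with respect to an invariant measure. Here
the reference measure is the given, non-stationary, solution.

\subsection{Strategy of the proof and plan of the paper}

We keep the general scheme of \cite{Fi,FX}: regularize, represent, pass to the limit.

I. In Section \ref{sec:gen}, we reduce points (i)--(iii) to a statement on a compact space.
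Compactifying is an idea of Ambrosio, Colombo and Figalli \cite{ACF}, and using test functions as
coordinates is one of Ambrosio and Trevisan \cite{AT,Tr}.

II. In Section \ref{sec:reg}, we embed the space in a torus and convolve with a trigonometric
polynomial. Only finitely many test functions then matter. On those, the maximum principle lets us
replace the whole operator, drift and diffusion included, by a finite jump flux. As in \cite{FX}, both
ends of a jump are translated by the same vector. This regularization solves an exact master equation
and, in the limit, does not increase the norm $\|\cdot\|_*$.

III. In Section \ref{sec:eps}, we prove \eqref{KV} for the resulting pure jump processes, by means of
the forward and backward martingales of Lyons and Zheng \cite{LZ}. Tightness follows.

IV. In Section \ref{sec:conc}, we pass to the limit. The drift is approximated by continuous
functions for $\|\cdot\|_*$, instead of the $L^1$ norm used in \cite{Fi,FX}.

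Section \ref{sec:app} contains the proofs of the corollaries and the optimality results.

\subsection{Convention}

The constant $C$ may vary from one occurrence to the next. We write
$\D u(x,y)=u(y)-u(x)$, and $\pi(G)$ for the integral of $G$ against a measure $\pi$. The torus
$\T=\R/2\pi\mathbb Z$ and its powers carry their Haar probability measures. Filtrations are augmented
as usual.

\section{A general statement}\label{sec:gen}

Let $K$ be a compact metric space. Let $\ca D\subset C(K)$ be an algebra that contains the constants,
separates points, and is stable by $\varphi\mapsto\Phi\circ\varphi$ for all $\Phi\in C^\infty(\R)$.
Let $(f_t)_{t\in[0,T]}$ be a measurable family of probability measures on $K$. We define $m$,
$\ca S$ and functionals as before.

Let $\ca L$ be a linear map from $\ca D$ to functionals, with $\ca L1=0$. For a function
$G(x,y)=\sum_ju_j(x)\varphi_j(y)$ in $\ca D\otimes\ca D$, we set
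$\Lambda_t(G)=\sum_j\la\ca L_t\varphi_j,u_j\ra$. By bilinearity, this element of $L^1(0,T)$ depends
only on $G$. Observe that
\[
\Lambda_t\big(u(x)\D\varphi\big)=\la\ca L_t\varphi,u\ra,\qquad
\Lambda_t\big(u(x)(\D\varphi)^2\big)=\la\Gamma_t\varphi,u\ra .
\]

\begin{assu}[Maximum principle]\label{MP}
If $G\in\ca D\otimes\ca D$ is nonnegative and vanishes on the diagonal, then $\Lambda_t(G)\ge0$ for
a.e. $t$.
\end{assu}

On a finite dimensional subspace of $\ca D\otimes\ca D$, we can choose, by separability, a Borel
version of $\Lambda_t$ that is linear and has this positivity property for every $t$. We may thus set
$\ca E(u)=\int_0^T\Lambda_t((\D u_t)^2)dt\ge0$ for $u\in\ca S$, and then define $\|\cdot\|$,
$\|\cdot\|_*$ and $\ca W$ as before. Since
$(\D(\psi u))^2\le2\|\psi\|_\infty^2(\D u)^2+2\|u\|_\infty^2(\D\psi)^2$, we have
\begin{equation}\label{mult}
\|\psi\ell\|_*\le2\|\psi\|\,\|\ell\|_*\qquad\text{for }\psi\in\ca D.
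\end{equation}
In particular $\psi\ca W\subset\ca W$. The space $\ca W$ is separable, because $L^1(m)$ is. It is
complete, because $\int_0^T|\la\ell_t,u\ra|dt\le\|u\|\,\|\ell\|_*$ for $u\in\ca D$.

\begin{thm}\label{gen}
Grant Assumption \ref{MP}. Suppose that $\ca L\varphi\in\ca W$ for all $\varphi\in\ca D$ and that
\eqref{weak} holds. Then there is a c\`adl\`ag $K$-valued process with marginals $f$ that satisfies
points (i), (ii) and (iii) of Theorem \ref{main}.
\end{thm}

The setting of the introduction is the case where $K=\R^d\cup\{\infty\}$. Indeed, if $G\ge0$ vanishes
on the diagonal, then $\nabla_yG(x,x)=0$ and $D_y^2G(x,x)\ge0$. The drift thus disappears, and
\[
\Lambda_t(G)=\int\Big[\frac12\sum_{i,j}a_{ij}\partial_{y_iy_j}G(x,x)+\int_EG(x,x+h)\mu(dz)\Big]f_t(dx)\ge0.
\]
This formula also shows that the two definitions of $\ca E$ agree. Hence Theorem \ref{gen} implies
Theorem \ref{main}-(i)--(iii). Until the proof of Theorem \ref{gen} is complete, we work under its
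assumptions.

\section{Regularization}\label{sec:reg}

By separability, there is a sequence $(\varphi_i)$ in $\ca D$ such that
\begin{equation}\label{dense}
\{(\varphi_i,\ca L\varphi_i,\Gamma\varphi_i):i\ge1\}\ \text{ is dense in }\
\{(\varphi,\ca L\varphi,\Gamma\varphi):\varphi\in\ca D\}
\end{equation}
for the norm of $C(K)\times\ca W\times\ca W$. Let
$\zeta_i=\arcsin(\varphi_i/(1+\|\varphi_i\|_\infty))\in\ca D$. The map $(\zeta_i)_{i\ge1}$ is
continuous and injective from $K$ to the compact group $\G=\T^{\mathbb N}$, and we use it to view $K$
as a closed subset of $\G$.

Let $\ca P$ be the algebra of real trigonometric polynomials on $\G$. Let $\ca P_{n,r}$ consist of
those that depend on the first $n$ variables only, with degree at most $r$ in each. The restriction
to $K$ of an element of $\ca P$ belongs to $\ca D$, and every $\varphi_i$ is such a restriction.
Restrictions will not be indicated in the notation.

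\begin{lem}\label{flux}
For each $n\ge1$, there are a measurable family $(\pi^n_t)$ of finite nonnegative measures on
$K\times K$, with $\int_0^T\pi^n_t(1)dt<\infty$, a Borel function $\e_n\ge0$ with
$\int_0^T\e_n(t)dt\le1/n$, and a probability measure $\lambda$ on $K$, such that for all $t$,
\begin{equation}\label{match}
\pi^n_t(G)=\Lambda_t(G)+\e_n(t)\,\lambda^{\otimes2}(G)
\end{equation}
for every $G$ in the span $V$ of the functions $u(x)\D\varphi$ and $\D u\,\D\varphi$, with
$u,\varphi\in\ca P_{n,2n}$.
\end{lem}

\begin{proof}
The space $V$ is finite dimensional, and its elements vanish on the diagonal. Let
$\ca C\subset V^*$ be the convex cone generated by the evaluations at points of $K\times K$. By the
bipolar theorem, $\overline{\ca C}$ is the set of linear forms that are nonnegative on the
nonnegative elements of $V$. Hence $\Lambda_t\in\overline{\ca C}$ by Assumption \ref{MP}. We can
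therefore approximate $t\mapsto\Lambda_t$ in $L^1(0,T;V^*)$ by a Borel map $t\mapsto\pi'_t$ taking
finitely many values, each of which is a finitely supported nonnegative measure.

Let $\lambda$ have full support in $K$, so that $L^2(\lambda^{\otimes2})$ induces a scalar product on
$V$. There is a unique $r_t\in V$ such that $\Lambda_t(G)-\pi'_t(G)=\lambda^{\otimes2}(r_tG)$ for all
$G\in V$. Put $\e_n(t)=\|r_t\|_\infty$. If the approximation is good enough, then
$\int_0^T\e_n(t)dt\le1/n$. The measure $\pi^n_t=\pi'_t+(r_t+\e_n(t))\lambda^{\otimes2}$ is
nonnegative and satisfies \eqref{match}.
\end{proof}

Let $F_n$ be the Fej\'er kernel of degree $n$ and let
\[
\phi_n(w)=\prod_{i=1}^n\Big[\Big(1-\frac1n\Big)F_n(w_i)+\frac1n\Big].
\]
This is a probability density on $\G$, it lies in $\ca P_{n,n}$, it is bounded below by $n^{-n}$, and
$\phi_n(w)dw$ tends weakly to $\delta_0$. We set
\[
f^n_t(\xi)=\int_K\phi_n(\xi-x)f_t(dx),\qquad m_n(dt,d\xi)=f^n_t(\xi)d\xi dt.
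\]
We call $J^n_t$ the image of $\pi^n_t(dx,dy)\phi_n(w)dw$ by $(x,y,w)\mapsto(x+w,y+w)$. Then
\begin{equation}\label{disint}
J^n_t(d\xi,d\xi')=f^n_t(\xi)d\xi\;q^n_t(\xi,d\xi')=f^n_t(\xi')d\xi'\;\hat q^n_t(\xi',d\xi),
\end{equation}
where
\[
q^n_t(\xi,\cdot)=\int\delta_{\xi+y-x}\frac{\phi_n(\xi-x)}{f^n_t(\xi)}\pi^n_t(dx,dy),
\]
and $\hat q^n_t$ is given by the same formula with $x$ and $y$ exchanged in the integrand. The masses
of both kernels are at most $c_n(t)=n^n\|\phi_n\|_\infty\pi^n_t(1)$, which is integrable on $[0,T]$.

For $u$ bounded and Borel on $[0,T]\times\G$, and $g\in L^1(m_n)$, we put
\begin{gather*}
L^nu(t,\xi)=\int\D u_t(\xi,\xi')q^n_t(\xi,d\xi'),\qquad
\ca E_n(u)=\int_0^TJ^n_t((\D u_t)^2)dt,\\
\|u\|_n=\max\big(\|u\|_\infty,\ca E_n(u)^{1/2}\big),\qquad
\|g\|_{*,n}=\sup_{\|u\|_n\le1}\int gu\,dm_n .
\end{gather*}
The analogue of \eqref{mult} holds for these norms, with the same proof.

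\begin{lem}\label{reg}
(i) For $u$ bounded and Borel on $\G$ and $t\in[0,T]$,
\begin{equation}\label{master}
f^n_t(u)=f^n_0(u)+\int_0^tf^n_s(L^nu(s,\cdot))\,ds .
\end{equation}
(ii) For $P\in\ca P$ and $g\in C([0,T]\times\G)$, we have $\sup_n\|P\|_n<\infty$ and
\[
\limsup_n\|L^nP-g\|_{*,n}\le\|\ca LP-g\|_* .
\]
\end{lem}

\begin{proof}
For $c\in\ca P_{n,n}$, let
\[
R_cu(x)=\int u(x+w)c(w)\phi_n(w)dw=\int u(\xi)(c\phi_n)(\xi-x)d\xi .
\]
This function belongs to $\ca P_{n,2n}$. If $u$ also depends on time, then $R_cu\in\ca S$.

For (i), we apply \eqref{weak} to $R_1u$, for which $f_t(R_1u)=f^n_t(u)$. Since
$\lambda^{\otimes2}(\D R_1u)=0$, we deduce from \eqref{match} that
\[
\la\ca L_sR_1u,1\ra=\Lambda_s(\D R_1u)=\pi^n_s(\D R_1u)=J^n_s(\D u)=f^n_s(L^nu(s,\cdot)).
\]

For (ii), put $\gamma_n(c)^2=\int c^2\phi_n\,dw$. By \eqref{match} and the Cauchy-Schwarz inequality,
\[
\Lambda_t((\D R_cu_t)^2)\le\pi^n_t((\D R_cu_t)^2)\le\gamma_n(c)^2J^n_t((\D u_t)^2).
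\]
Also $\|R_cu\|_\infty\le\gamma_n(c)\|u\|_\infty$, so that
\begin{equation}\label{contr}
\|R_cu\|\le\gamma_n(c)\|u\|_n .
\end{equation}
By the addition formulas, $P(x+w)=\sum_{j=0}^rc_j(w)P_j(x)$ for some $c_j,P_j\in\ca P$, with
$c_0=1$, $P_0=P$ and $c_j(0)=0$ for $j\ge1$. We take $n$ so large that all these polynomials are in
$\ca P_{n,n}$. First, by \eqref{match},
\[
\ca E_n(P)\le C\sum_j\int_0^T\pi^n_t((\D P_j)^2)dt\le C\sum_j\ca E(P_j)+C/n,
\]
which is bounded. Next, uniformly over $\|u\|_n\le1$,
\begin{align*}
\int u\,L^nP\,dm_n&=\sum_{j=0}^r\int_0^T\pi^n_t\big(R_{c_j}u_t(x)\,\D P_j\big)dt\\
&=\sum_{j=0}^r\la\ca LP_j,R_{c_j}u\ra+O(1/n)=\la\ca LP,R_1u\ra+o(1).
\end{align*}
The last equality uses \eqref{contr}, that $\|\ca LP_j\|_*<\infty$, and that $\gamma_n(c_j)\to0$ for
$j\ge1$. As $g$ is uniformly continuous, we also have $\int ug\,dm_n=\la g,R_1u\ra+o(1)$, uniformly
over $\|u\|_n\le 1$. Since $\|R_1u\|\le1$ by \eqref{contr}, the result follows.
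\end{proof}

For $g_n\in L^1(m_n)$ and $\ell\in\ca W$, we write $g_n\rightsquigarrow\ell$ if for every $\eta>0$
there is $g\in C([0,T]\times\G)$ such that
\begin{equation}\label{conv}
\|\ell-g\|_*+\limsup_n\|g_n-g\|_{*,n}<\eta .
\end{equation}
This relation is linear. It is preserved by multiplication by $P\in\ca P$, thanks to \eqref{mult}
and to the bound on $\|P\|_n$. Continuous functions are dense in $L^1(m)$, and thus in $\ca W$.
Hence Lemma \ref{reg}-(ii) gives, for all $P\in\ca P$,
\begin{equation}\label{gens}
L^nP\rightsquigarrow\ca LP\qquad\text{and}\qquad
\Gamma^nP:=L^n(P^2)-2PL^nP\rightsquigarrow\Gamma P.
\end{equation}

\section{Study of the regularized equations}\label{sec:eps}

Let $Y^n$ be the Markov jump process on $\G$ with initial law $f^n_0$ and jump kernel $q^n_t$. Its
number of jumps is dominated by a Poisson variable with mean $\int_0^Tc_n(t)dt$. We put
$I^n_t(g)=\int_0^tg(s,Y^n_s)ds$.

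\begin{prop}\label{KVn}
We have $Y^n_t\sim f^n_t$ for all $t\in[0,T]$, and $\E[\sup_t|I^n_t(g)|]\le5\|g\|_{*,n}$ for all
$g\in L^1(m_n)$.
\end{prop}

\begin{proof}
The marginals of $Y^n$ solve \eqref{master}. The total variation distance $\delta(t)$ between two
solutions with the same initial value satisfies $\delta(t)\le2\int_0^tc_n(s)\delta(s)ds$, so it
vanishes. This proves the first claim. We now omit $n$ from $Y$, $I$, $J$, $q$ and $\hat q$.

\emph{Step 1.} Let $F(t,\xi,\xi')$ be bounded and Borel, and vanish when $\xi=\xi'$. Put
$|F|_2^2=\int_0^TJ_t(F_t^2)dt$ and
\[
F^+(t,\xi)=\int F(t,\xi,\xi')q_t(\xi,d\xi'),\qquad
F^-(t,\xi)=\int F(t,\xi',\xi)\hat q_t(\xi,d\xi').
\]
We show that
\begin{equation}\label{LZ}
\E\Big[\sup_t|I_t(F^+-F^-)|\Big]\le5|F|_2 .
\end{equation}
Let $S_t=\sum_{s\le t}F(s,Y_{s-},Y_s)$, $M=S-I(F^+)$ and $\hat M=S-I(F^-)$, so that
$I(F^+-F^-)=\hat M-M$. The process $M$ is a martingale and $\E[M_T^2]=|F|_2^2$. By Doob's inequality,
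$\E[\sup_t|M_t|]\le2|F|_2$.

Let $(P_{r,t})$ be the transition operators of $Y$, let $s<t$, and let $\psi$ be bounded and Borel.
Using the strong Markov property at the jump times, then \eqref{disint}, then the Markov property,
\begin{align*}
\E[\psi(Y_t)(S_t-S_s)]&=\int_s^t\!\!\int F(r,\xi,\xi')P_{r,t}\psi(\xi')J_r(d\xi,d\xi')dr\\
&=\int_s^t\E[F^-(r,Y_r)P_{r,t}\psi(Y_r)]dr
=\E\Big[\psi(Y_t)\int_s^tF^-(r,Y_r)dr\Big].
\end{align*}
Thus $\E[\hat M_t-\hat M_s\,|\,Y_t]=0$. By the Markov property, the same holds when we condition on
$\ca G_t=\sigma(Y_r,r\ge t)$. Hence $\hat M_T-\hat M_t$ is a reversed martingale for $(\ca G_t)$.

Its increments are orthogonal and its total variation is square integrable. Refining partitions, we
get $\E[\hat M_T^2]=\E[\sum_sF(s,Y_{s-},Y_s)^2]=|F|_2^2$. By Doob's inequality again,
\[
\E\Big[\sup_t|\hat M_t|\Big]\le\E|\hat M_T|+\E\Big[\sup_t|\hat M_T-\hat M_t|\Big]\le3|F|_2,
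\]
and \eqref{LZ} is proved.

\emph{Step 2.} Fix $g\in L^1(m_n)$. Let $\tau$ be the first time at which $|I(g)|$ attains its
maximum, and let $\varsigma$ be the sign of $I_\tau(g)$. The linear form
$g'\mapsto\E[\varsigma I_\tau(g')]$ has norm at most $1$ on $L^1(m_n)$. So there is a Borel function
$v$, with $|v|\le1$, such that
\[
\E[\varsigma I_\tau(g')]=\int g'v\,dm_n\qquad\text{for all }g'\in L^1(m_n).
\]
Take $F=-\D v$ and $g'=F^+-F^-$. By \eqref{disint}, $\int g'v\,dm_n=\ca E_n(v)=|F|_2^2$, which is
finite. Hence \eqref{LZ} gives $\ca E_n(v)\le5\ca E_n(v)^{1/2}$, and therefore $\|v\|_n\le5$. Taking
now $g'=g$, we find $\E[\sup_t|I_t(g)|]=\int gv\,dm_n\le5\|g\|_{*,n}$.
\end{proof}

We keep all processes constant after time $T$.

\begin{lem}\label{tight}
The sequence $(Y^n)$ is tight in $\mathbb D([0,\infty),\G)$.
\end{lem}

\begin{proof}
The space $\G$ is compact and $\ca P$ is a dense subalgebra of $C(\G)$. By \cite[Theorems 3.9.1 and
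3.9.4]{EK}, it suffices to find, for each $P\in\ca P$ and $\eta>0$, martingales $M^n$ and progressive
processes $Z^n$, the latter being bounded uniformly in $n$, such that
\[
\sup_n\E\Big[\sup_t\Big|P(Y^n_t)-M^n_t-\int_0^tZ^n_sds\Big|\Big]\le5\eta.
\]
Take $M^n=P(Y^n)-I^n(L^nP)$. By \eqref{gens}, there is a continuous $g$ such that
$\|L^nP-g\|_{*,n}\le\eta$ for all large $n$. For these $n$, the choice
$Z^n_s=g(s,Y^n_s)\un_{\{s\le T\}}$ works by Proposition \ref{KVn}. For each of the finitely many
other values of $n$, we replace $g$ by a bounded function that is $\eta$-close to $L^nP$ in
$L^1(m_n)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We will use twice the following fact.

\begin{lem}\label{UI}
Consider a family of square integrable martingales that start from $0$, have uniformly bounded jumps
and have continuous brackets. If the variables $\la M\ra_T$ are uniformly integrable, then so are the
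variables $\sup_{t\le T}M_t^2$.
\end{lem}

\begin{proof}
Let $M'$ be $M$ stopped when $\la M\ra$ reaches $c$. Burkholder's inequality
\[
\E[\sup|M'|^4]\le C\,\E\big[\la M'\ra_T^2+\sup|\Delta M'|^4\big]
\]
bounds $\sup|M'|$ in $L^4$, for each fixed $c$. Moreover,
$\E[\sup|M-M'|^2]\le4\E[(\la M\ra_T-c)_+]$, which is uniformly small for large $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Along a subsequence, $Y^n$ converges in law to some process $X$. Since $f^n_t\to f_t$ weakly, we have
$X_t\sim f_{t\wedge T}$ for all $t$ outside a countable set. This extends to all $t$, because $X$ is
right-continuous and $f$ is weakly continuous by \eqref{weak}. As $K$ is closed, the paths of $X$
lie in $K$.

\emph{Step 1: point (i).} Let $g\in C([0,T]\times\G)$. The map
$\omega\mapsto(\int_0^tg(s,\omega_s)ds)_{t\le T}$ is bounded and continuous from the Skorokhod space
to $C([0,T])$. By Proposition \ref{KVn} and Lemma \ref{reg}-(ii) with $P=0$,
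\[
\E\Big[\sup_t|I_t(g)|\Big]\le5\limsup_n\|g\|_{*,n}\le5\|g\|_*.
\]
Since $X_t\sim f_t$, both sides of \eqref{KV} are continuous functions of $g\in L^1(m)$. Point (i)
follows by density.

\emph{Step 2.} Suppose that $g_n\rightsquigarrow\ell$ and take $g$ as in \eqref{conv}. For the norm
$\E[\sup_t|\cdot|]$, the process $I(\ell)$ is within $5\eta$ of $I(g)$, and $I^n(g_n)$ is within
$5\eta$ of $I^n(g)$ for large $n$. Also, $(Y^n,I^n(g))$ converges in law to $(X,I(g))$, and $I^n(g)$
is uniformly bounded. Since $\eta$ is arbitrary, $(Y^n,I^n(g_n))$ converges in law to $(X,I(\ell))$,
and the variables $I^n_T(g_n)$ are uniformly integrable. The same argument gives joint convergence
for finitely many such sequences.

\emph{Step 3: point (ii).} For $P\in\ca P$, the process $M^n=P(Y^n)-P(Y^n_0)-I^n(L^nP)$ is a
martingale with bracket $I^n(\Gamma^nP)$, and its jumps are bounded by $2\|P\|_\infty$. By
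\eqref{gens} and Step 2, $(Y^n,M^n,\la M^n\ra)$ converges in law to $(X,M^P,I(\Gamma P))$. By Step 2
and Lemma \ref{UI}, both $\la M^n\ra_T$ and $\sup_t(M^n_t)^2$ are uniformly integrable.

Let $s_1\le\dots\le s_k\le s<t$ lie outside the countable set of fixed times of discontinuity of $X$,
and let $\Psi$ be continuous on $\G^k$. We can pass to the limit in
\[
\E\big[\Psi(Y^n_{s_1},\dots,Y^n_{s_k})(U^n_t-U^n_s)\big]=0,
\]
for $U^n=M^n$ and for $U^n=(M^n)^2-\la M^n\ra$. By right-continuity, $M^P$ and
$(M^P)^2-I(\Gamma P)$ are martingales in the filtration of $X$. The process $I(\Gamma P)$ is
continuous, and it is nondecreasing as a limit in law of nondecreasing processes. So (ii) holds for
$P$, and in particular for each $\varphi_i$.

Now let $\varphi\in\ca D$. By \eqref{dense} and (i), there is a sequence of indices along which
$M^{\varphi_i}\to M^\varphi$ and $I(\Gamma\varphi_i)\to I(\Gamma\varphi)$ for the norm
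$\E[\sup_t|\cdot|]$, with $\|\varphi_i\|_\infty$ bounded. Lemma \ref{UI} applies again, and (ii)
holds for $\varphi$.

\emph{Step 4: point (iii).} For a partition $\Pi=(t_k)$ and $\ell\in\ca W$, set
\[
Q_\Pi(\ell)=\E\Big[\Big(\sum_k|I_{t_{k+1}}(\ell)-I_{t_k}(\ell)|^2\Big)^{1/2}\Big].
\]
Let $\theta(t)$ take independent symmetric values $\pm1$ on the intervals of $\Pi$, independently of
$X$. Multiplication by $\theta$ preserves the norm of $\ca S$, and thus $\|\cdot\|_*$. For
$g\in L^1(m)$, Khintchine's inequality and \eqref{KV} give
\[
Q_\Pi(g)\le C\,\E|I_T(\theta g)|\le5C\|g\|_*,
\]
with $C$ universal. This bound extends to $\ca W$. For $g$ bounded, $Q_\Pi(g)$ tends to $0$ with the
mesh of $\Pi$. By density, so does $Q_\Pi(\ell)$ for every $\ell\in\ca W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only (iv) remains to be proved.

\emph{Step 1: no explosion.} We have $1-\chi_k(X_t)=U_t-I_t(\ca L\chi_k)$, where
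$U=1-\chi_k(X_0)-M^{\chi_k}$ is a martingale and
$\E|U_T|\le f_T(1-\chi_k)+5\|\ca L\chi_k\|_*$. By Doob's maximal inequality and \eqref{KV},
\[
\mathbb P\Big(\sup_t|X_t|>2k\Big)\le2f_T(1-\chi_k)+20\|\ca L\chi_k\|_*.
\]
By \eqref{NE}, the paths of $X$ are a.s. bounded in $\R^d$. We put
$\tau_R=\inf\{t:|X_t|\ge R\}\wedge T$.

\emph{Step 2: the drift.} Choose $g_n\in L^1(m;\R^d)$ with $\|g^i_n-\chi_n\beta^i\|_*\le1/n$. By
\eqref{mult}, this sequence is as in the statement. Consider now any such sequence. If
$\chi\in C_c^\infty(\R^d)$ equals $1$ on $B(0,R)$, then for $t\le\tau_R$ we have
$\int_0^tg_n(s,X_s)ds=I_t(\chi g_n)$, and $I(\chi g_n)\to I(\chi\beta)$ ucp. Therefore
$\int_0^\cdot g_n(s,X_s)ds$ converges ucp to a continuous process $A$ that coincides with
$I(\chi\beta)$ on $[0,\tau_R]$. In particular, $A$ does not depend on the sequence, and it has zero
quadratic variation by (iii).

\emph{Step 3: the jumps.} For $\varphi,\psi\in\ca D$, polarizing (ii) gives
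\begin{equation}\label{bra}
\la M^\varphi,M^\psi\ra_t=\int_0^t\Big[(a\nabla\varphi\cdot\nabla\psi)(s,X_s)
+\int_E(\D\varphi\,\D\psi)(X_s,X_s+h)\mu(dz)\Big]ds .
\end{equation}
By (iii), $[M^\varphi,M^\psi]_t$ is the limit in probability of
$\sum_k(\D\varphi\,\D\psi)(X_{t_k},X_{t_{k+1}})$ along partitions of $[0,t]$ whose mesh tends to $0$.

Take $\varphi,\psi\in C_c^\infty(\R^d)$ with disjoint supports. Then
$\D\varphi\,\D\psi=-\psi(x)\varphi(y)-\varphi(x)\psi(y)$ is continuous and vanishes near the diagonal,
so this limit is $\sum_{s\le t}(\D\varphi\,\D\psi)(X_{s-},X_s)$. Its compensator is \eqref{bra}.
Integrating the predictable process $\un_{\{\psi(X_{s-})\ne0\}}$, we see that
$\sum_{s\le t}\psi(X_{s-})\varphi(X_s)$ has compensator
\[
\int_0^t\psi(X_s)\int_E\varphi(X_s+h)\mu(dz)ds.
\]
Countably many such products $\psi(x)\varphi(y)$ determine a Radon measure on $\{x\ne y\}$. Hence the
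jump measure of $X$ has compensator $\nu_s(d\xi)ds$, where $\nu_s$ is the image of $\mu$ by
$h(s,\cdot,X_{s-})$, restricted to $\R^d\setminus\{0\}$.

Subtracting from \eqref{bra} the compensator of $\sum\Delta\varphi(X)\Delta\psi(X)$, we find, for all
$\varphi,\psi\in\ca D$, that the continuous parts of $M^\varphi$ and $M^\psi$ have bracket
$\int_0^t(a\nabla\varphi\cdot\nabla\psi)(s,X_s)ds$.

\emph{Step 4: the equation.} Let
\[
Z_t=X_t-X_0-A_t-\sum_{s\le t}\Delta X_s\un_{\{|\Delta X_s|>1\}},
\]
and let $\varphi\in C_c^\infty(\R^d)$ equal $x_i$ on $B(0,R+2)$. By Step 2, for $t\le\tau_R$,
\[
I_t(\ca L\varphi)=A^i_t+\int_0^t\!\!\int_E\un_{\{|h|>1\}}\D\varphi(X_s,X_s+h)\mu(dz)ds.
\]
Thus, on $[0,\tau_R]$, $Z^i$ equals $M^\varphi$ minus the compensated sum of the
$\Delta\varphi(X_s)\un_{\{|\Delta X_s|>1\}}$. So $Z$ is a local martingale. Its jumps are
$\Delta X\un_{\{|\Delta X|\le1\}}$, and its continuous part has bracket $\int_0^ta(s,X_s)ds$.

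We finally use the classical representation theorems \cite[Theorems II.7.1$'$ and II.7.4]{IW}. On an
extension of the probability space, a continuous local martingale with bracket
$\int\sigma_s\sigma_s^*ds$ equals $\int\sigma_sdB_s$ for a Brownian motion $B$. Likewise, a point
process whose compensator is the image of $ds\,\mu(dz)$ by a predictable map is the image, by this
map, of a Poisson measure $N$ with intensity $ds\,\mu(dz)$. This is the only place where we use that
$E$ is standard Borel. We obtain \eqref{SDE}. Being defined with respect to the same filtration, $B$
and $N$ are independent.
\end{proof}

\section{Applications and optimality}\label{sec:app}

\subsection{Proofs of the corollaries}

If $|x|>R+1$ and $|x+h|\le R$, then $|h|\ge|x|/(R+1)$. Moreover, $\varrho(x,x+h)$ is comparable to
$1\wedge(|h|/(1+|x|))$. Hence each of \eqref{grow} and \eqref{net} implies Assumption \ref{loc}. We
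will use that, uniformly in $k\ge1$,
\[
|\nabla\chi_k|\le\frac{C\un_{\{|x|\ge k\}}}{1+|x|},\qquad
|D^2\chi_k|\le\frac{C\un_{\{|x|\ge k\}}}{(1+|x|)^2},\qquad
|\D\chi_k|\le C\varrho .
\]

\begin{proof}[Proof of Corollary \ref{cfun}]
We have
\[
\ca L\chi_k=b^*\cdot\nabla\chi_k+\ca A\chi_k
+\int_E\big[\D\chi_k(x,x+h)-\un_{\{|h|\le1+|x|/2\}}h\cdot\nabla\chi_k\big]\mu(dz).
\]
Since $\chi_k$ is radial, $|b^*\cdot\nabla\chi_k|\le C|x\cdot b^*|/(1+|x|^2)$. If $|h|\le1+|x|/2$,
then $1+|x+sh|\ge(1+|x|)/3$ for $s\in[0,1]$. By Taylor's formula, the expression in square brackets
is bounded by $C(1\wedge(|h|^2/(1+|x|^2)))$, for all $h$. By \eqref{grow} and dominated convergence,
$\ca L\chi_k\to0$ in $L^1(m)$. So \eqref{NE} holds, and we apply Theorem \ref{main} with $g_n=b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cpv}]
For $F(x,y)$ antisymmetric and in $L^1(J)\cap L^2(J)$, let $g_F(t,x)=\int_EF(x,x+h)\mu(dz)$. For
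$u\in\ca S$,
\[
\la g_F,u\ra=-\frac12\int F\,\D u\,dJ+\frac14\int F\,(u(t,x)+u(t,y))\,d(J-\check J),
\]
and consequently
\begin{equation}\label{anti}
\|g_F\|_*\le\tfrac12\|F\|_{L^2(J)}+\tfrac12\|F\|_{L^1(|J-\check J|)}.
\end{equation}
Let $g_\e=\int_Eh\un_{\{\e<|h|\le1\}}\mu(dz)\in L^1_{loc}(m)$, and let $\chi\in C_c^\infty(\R^d)$ be
supported in $B(0,R)$. For $\e'<\e<1$, we have $\chi(g^i_{\e'}-g^i_\e)=\chi g_F$ with
\[
F=(y_i-x_i)\un_{\{\e'<|y-x|\le\e\}}\un_{\{|x|,|y|\le R+1\}}.
\]
By \eqref{anti}, \eqref{mult} and \eqref{net}, the family $\chi g_\e^i$ is Cauchy in $\ca W$ as
$\e\to0$. So $\beta=b+\lim_\e g_\e$ is an admissible drift.

For $\varphi\in\ca D$, let $F_\e=\D\varphi\,\un_{\{|x-y|>\e\}}$. The difference
$g_\e\cdot\nabla\varphi+\ca B\varphi-g_{F_\e}$ tends to $0$ in $L^1(m)$. Hence
$\ca L\varphi=b\cdot\nabla\varphi+\ca A\varphi+\lim_\e g_{F_\e}$ in $\ca W$. This shows that the
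equation assumed in the corollary is \eqref{weak}. With \eqref{anti}, it also shows that
\[
\|\ca L\chi_k\|_*\le\|b\cdot\nabla\chi_k+\ca A\chi_k\|_{L^1(m)}
+\|\D\chi_k\|_{L^2(J)}+\|\D\chi_k\|_{L^1(|J-\check J|)},
\]
which tends to $0$ by dominated convergence. Theorem \ref{main} provides a solution to \eqref{SDE}
with $A=\lim_\e\int_0^\cdot(b+g_\e)(s,X_s)ds$. It remains to write
\[
\int_0^t\!\!\int_Eh\un_{\{\e<|h|\le1\}}dN
=\int_0^t\!\!\int_Eh\un_{\{\e<|h|\le1\}}d\tilde N+\int_0^tg_\e(s,X_s)ds
\]
and to let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cdiv}]
Let $\beta_H=\dv(Hf)-H\nabla f$, that is,
\[
\la\beta^i_{H,t},u\ra=-\sum_j\int H_{ij}\partial_j(uf_t)dx.
\]
If $\|u\|\le1$, then $\int|\nabla u|^2dm\le1/c$. Hence, for $\psi\in C_c^\infty(\R^d)$,
\[
\|\psi\beta^i_H\|_*\le C\|\psi H\|_{L^2(m)}
+C\int_0^T\!\!\int|H|\big(|\nabla\psi|f+|\psi||\nabla f|\big)dxdt .
\]
With $H-H^\e$ in place of $H$, the right-hand side tends to $0$ as $\e\to0$. This follows from
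dominated convergence in case (a), and from the convergence in $L^2_{loc}$ in case (b). Since
$\beta_{H^\e}$ is the function $\dv H^\e\in L^1_{loc}(m)$, the drift is admissible and
$b+\dv H^\e$ approximates it as required in Theorem \ref{main}-(iv).

With $\psi=\partial_i\chi_k$, the right-hand side tends to $0$ as $k\to\infty$, by the global
assumption on $H$. The other terms of $\ca L\chi_k$ were treated in the proof of Corollary
\ref{cfun}. So \eqref{NE} holds.
\end{proof}

\subsection{Optimality}

It is not enough that $\|\beta\|_*$ be finite. Take $d=T=1$, $\sigma=h=0$,
$f_t=(1-t)\delta_0+t\delta_1$ and $\beta_t=\un_{[0,1]}(x)dx$. Then \eqref{weak} holds and
$\|\beta\|_*=1$, but no continuous process has marginals $f$.

We now give two families of equations for which the condition $\ca L\ca D\subset\ca W$ is exact. Let
$\alpha\in(1,2]$ and $\Delta_\alpha=-(-\partial^2)^{\alpha/2}$. Let $Z^1,Z^2$ be independent
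stationary L\'evy processes on $\T$ with generator $\Delta_\alpha$. For a real distribution $g$ on
$\T$, consider the shear flow
\[
dX^1_t=dZ^1_t,\qquad dX^2_t=g(X^1_t)dt+dZ^2_t .
\]
Here $K=\T^2$, $\ca D=C^\infty(\T^2)$ and
$\ca L=\Delta_{\alpha,x_1}+\Delta_{\alpha,x_2}+g(x_1)\partial_{x_2}$. Whatever $g$ is, Assumption
\ref{MP} holds and $f_t=dx$ solves \eqref{weak}. The SDE has a meaning, in the sense of \cite{BC},
only if point (c) below holds.

\begin{prop}\label{shear}
The following are equivalent.

(a) $\ca L\varphi\in\ca W$ for all $\varphi\in\ca D$.

(b) $g\in H^{-\alpha/2}(\T)$.

(c) There are $g_n\in C^\infty(\T)$, tending to $g$ as distributions, such that
$\int_0^\cdot g_n(Z^1_s)ds$ converges ucp.
\end{prop}

\begin{proof}
We have $\ca E(u)=2\int_0^T\sum_k(|k_1|^\alpha+|k_2|^\alpha)|\hat u_t(k)|^2dt$, and
$H^{\alpha/2}(\T)\subset L^\infty(\T)$. Hence, on distributions that depend only on $x_1$, the norm
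$\|\cdot\|_*$ is equivalent to that of $H^{-\alpha/2}(\T)$.

Under (a), taking $\varphi=\sin x_2$ and $\varphi=\cos x_2$ and using \eqref{mult}, we get
$g\in\ca W$, whence (b). Under (b), the Fourier partial sums $g_n$ tend to $g$ for $\|\cdot\|_*$, and
(a) follows from \eqref{mult}. The first coordinate of the process given by Theorem \ref{gen} then
solves the martingale problem for $\Delta_\alpha$, so it has the law of $Z^1$. Thus \eqref{KV} gives
(c).

Suppose finally that (c) holds and (b) fails. By Fatou's lemma,
$\lambda_n^2:=2\sum_{k\ne0}|k|^{-\alpha}|\hat g_n(k)|^2\to\infty$. Let $w_n$ have mean zero and solve
$\Delta_\alpha w_n=(g_n-\hat g_n(0))/\lambda_n$. Then $\Gamma w_n\ge0$ has integral $1$. The sequence
$w_n$ is bounded in $H^{\alpha/2}$ and each of its Fourier coefficients tends to $0$. Since
$\alpha>1$, $w_n\to0$ uniformly. By (c), the martingales
\[
M^n_t=w_n(Z^1_t)-w_n(Z^1_0)-\lambda_n^{-1}\int_0^t(g_n(Z^1_s)-\hat g_n(0))ds
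\]
tend to $0$ ucp. Their jumps are uniformly bounded. Stopping when $|M^n|$ exceeds $1$, we deduce that
$\la M^n\ra_T=\int_0^T\Gamma w_n(Z^1_s)ds$ tends to $0$ in probability.

On the other hand, the transition density of $Z^1$ at time $r$ is at most
$\sum_ke^{-r|k|^\alpha}$. Therefore
\[
\E\la M^n\ra_T=T\qquad\text{and}\qquad
\E[\la M^n\ra_T^2]\le2T\int_0^T\sum_ke^{-r|k|^\alpha}dr<\infty.
\]
A sequence that is bounded in $L^2$ and has mean $T$ cannot tend to $0$ in probability.
\end{proof}

The second family shows that Theorem \ref{gen} also contains the stationary version of the
construction of symmetric Markov processes from Dirichlet forms \cite{FOT}, in the compact
conservative case.

\begin{prop}
In the setting of Section \ref{sec:gen}, grant Assumption \ref{MP}. Suppose that $f_t=f$ and
$\la\ca L_t\varphi,u\ra=-Q(\varphi,u)$ for all $t$, with $Q$ symmetric. Then
$\ca L\ca D\subset\ca W$ if and only if $Q$ is closable in $L^2(f)$. In that case, the process of
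Theorem \ref{gen} is Markov, and its semigroup is that of the closure of $Q$.
\end{prop}

\begin{proof}
Write $Q(u)=Q(u,u)$. Then $\ca E(u)=2\int_0^TQ(u_t)dt$, and \eqref{weak} holds because
$Q(\cdot,1)=0$.

Let $Q$ be closable, with closure $(\bar Q,\ca F)$ and generator $S$. For $w\in\ca F$, the functional
$-\bar Q(w,\cdot)$ has norm at most $C\bar Q(w)^{1/2}$. It is the function $Sw$ when $w\in D(S)$.
Since $D(S)$ is dense in $\ca F$, we get $\ca L\ca D\subset\ca W$.

Since $\ca D$ is also dense in $\ca F$, points (i) and (ii) show that
$w(X_t)-\int_0^tSw(X_r)dr$ is a martingale for all $w\in D(S)$. If $\Psi$ is bounded and measurable
with respect to the past at time $s$, then $r\mapsto\E[\Psi\,e^{(t-r)S}w(X_r)]$ has zero derivative
on $[s,t]$. This is the announced Markov property.

Conversely, suppose that $\ca L\ca D\subset\ca W$. Let $\varphi_k,\varphi\in\ca D$, with
$\varphi_k\to\varphi$ in $L^2(f)$ and $Q(\varphi_k)$ bounded. Let $\Phi$ be smooth, bounded,
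$1$-Lipschitz and equal to the identity on the range of $\varphi$. By Assumption \ref{MP},
$Q(\Phi\circ\varphi_k)\le Q(\varphi_k)$. Hence $u_k=\Phi\circ\varphi_k-\varphi$ is bounded for
$\|\cdot\|$, and it tends to $0$ in measure. By Remark \ref{crit}, $Q(\varphi,u_k)\to0$. Since
\[
Q(\varphi_k)\ge Q(\varphi+u_k)\ge Q(\varphi)+2Q(\varphi,u_k),
\]
the form $Q$ is lower semicontinuous on $\ca D$ for the $L^2(f)$ topology, and therefore closable.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Remark \ref{crit}]
The proof is valid in the setting of Section \ref{sec:gen}. The stated property holds for
$\ell\in L^1(m)$ by dominated convergence, and it passes to the closure $\ca W$.

Conversely, let $\ell$ have this property and let $\eta>0$. There is $\delta>0$ such that
$|\la\ell,u\ra|\le\eta$ whenever $\|u\|\le1$ and $\|u\|_{L^2(m)}\le\delta$. By homogeneity,
\[
|\la\ell,u\ra|\le\eta\|u\|+\eta\delta^{-1}\|u\|_{L^2(m)}\qquad\text{for all }u\in\ca S.
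\]
By the Hahn-Banach theorem, the form $(u,u)\mapsto\la\ell,u\ra$ extends to a linear form on
$\ca S\times L^2(m)$ that is bounded by $\eta\|u\|+\eta\delta^{-1}\|v\|_{L^2(m)}$ at $(u,v)$. Its
second component is given by some $g\in L^2(m)\subset L^1(m)$, and its first component is then
$\ell-g$. Hence $\|\ell-g\|_*\le\eta$.
\end{proof}

\end{document}
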